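\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\title{The Zariski problem for nine-dimensional quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{blank}{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm}\ }{\par\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\textup{SO}}
\newcommand{\pf}[1]{\langle\langle #1 \rangle\rangle}
\newcommand{\qf}[1]{\langle #1 \rangle}

\begin{document}

\maketitle

\begin{abstract}
We prove that the quadrics of two 9-dimensional quadratic forms over a field of characteristic not 2 are birational whenever they are stably birational. The new ingredient is a birational map from certain quadrics to the Weil restriction of a quadric of half the dimension. This Weil restriction depends only on the form over its discriminant extension. Applied to a pencil of hyperplane sections, the map accounts for the exceptional case in Izhboldin's classification of stable equivalence. It also solves the Zariski problem for a class of forms of dimensions 8 and 16.
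\end{abstract}

Two smooth projective quadrics are stably birational exactly when each has a rational point over the function field of the other. The \textit{quadratic Zariski problem} asks whether stably birational quadrics of the same dimension must be birational \cite{Oh96}, \cite{To09}. By the work of Ahmad and Ohm \cite{AO95} and of Roussey \cite{Ro05}, the answer is yes for all forms of dimension at most 7. In higher dimensions these authors and Totaro \cite{To09} have treated special families, such as certain neighbours of multiples of Pfister forms, and certain half-neighbours. To our knowledge the problem has not been settled in any dimension greater than 7. We will settle it in dimension 9.

\begin{thm}\label{Main}
Let $q_1$ and $q_2$ be non-degenerate quadratic forms of dimension 9 over a field of characteristic not 2. If the quadrics $X(q_1)$ and $X(q_2)$ are stably birational, then they are birational.
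\end{thm}

Stable equivalence of 9-dimensional forms was classified by Izhboldin \cite{Iz04}, with proofs published by Karpenko \cite{Ka04} (see Thm.\ \ref{Classification}). In most cases the two forms are similar, or are connected through neighbours of multiples of small Pfister forms, and then the methods of Roussey and Totaro apply. What remains is the case
$$q_1=\pi_1'\perp\qf{u,v}, \qquad q_2=\pi_2'\perp\qf{u,v},$$
where $\pi_1'$ and $\pi_2'$ are the pure parts of 3-fold Pfister forms whose difference is divisible by $\pf{u,v}$. These forms are in general not neighbours of that kind (Example \ref{Example}).

\begin{blank} \textbf{Weil restrictions.} A quadric surface of non-trivial discriminant is the Weil restriction of a conic over its discriminant extension. We will handle the remaining case with a birational analogue of this classical fact.
\end{blank}

\begin{thm}(See Cor.\ \ref{PfisterWeil})\label{IntroWeil}
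Let $q$ be a form of dimension 8 or 16 over $k$ whose determinant $d$ is not a square. Suppose that over $K=k(\sqrt d)$ it is similar to a Pfister form $\rho\otimes\pf{a}$. Then $X(q)$ is birational over $k$ to $R_{K/k}X(\rho\perp\qf{-a})$.
\end{thm}

The Weil restriction does not remember how $q_K$ descends to $k$, so different descents with determinant $d$ give birational quadrics. Basic examples of such $q$ are the forms $\pi'\perp\qf{d}$. They belong to the twisted Pfister forms, whose stable equivalence was studied by Hoffmann \cite{Ho96}.

\begin{thm}(See Thm.\ \ref{EightSixteen})
If $q$ is as in Thm.\ \ref{IntroWeil}, then every quadric of the same dimension which is stably birational to $X(q)$ is birational to it.
\end{thm}

The construction also gives birational equivalences between quadrics of arbitrarily large dimension (Cor.\ \ref{AllDimensions}). We do not solve the Zariski problem in general, nor for all forms of dimension 8.

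\begin{blank} \textbf{Notational conventions.}
The base field $k$ has characteristic not 2, and $\bar k$ is an algebraic closure. We assume that $k$ is infinite. Over a finite field all smooth quadrics of positive dimension are rational, and the theorems above are immediate.\\
A \textit{variety} is an integral quasi-projective scheme over a field.\\
All quadratic forms are non-degenerate, and $W(k)$ is the Witt ring.\\
$X(q)$ is the projective quadric of a form $q$ of dimension at least 3, and $k(q)$ is its function field. It is rational if $q$ is isotropic.\\
$i_1(q)$ is the Witt index over $k(q)$ of an anisotropic form $q$.\\
$\pf{a_1,\cdots,a_n}=\qf{1,-a_1}\otimes\cdots\otimes\qf{1,-a_n}$ is an $n$-fold Pfister form. The \textit{pure part} $\pi'$ of a Pfister form $\pi$ is defined by $\pi=\qf{1}\perp\pi'$.\\
$\PP(E)$ is the variety of lines in a vector space or vector bundle $E$.\\
$R_{K/k}$ denotes Weil restriction.\\
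For standard facts about quadratic forms we refer to \cite{La05} and \cite{EKM08}.
\end{blank}

Section \ref{CongruenceSect} concerns families of linear spaces which sweep out a quadric exactly once. In Section \ref{WeilSect} we intersect such a family with its Galois conjugate to obtain the Weil restriction, and we apply this to the fibres of a linear projection. In Section \ref{NineSect} we recall Izhboldin's classification and prove Thm.\ \ref{Main}.

\section{Congruences of linear spaces}\label{CongruenceSect}

Let $q$ be a form on a vector space $V$ of dimension $m+2\geq 3$, and let $X=X(q)$.

\begin{defn}
A \textit{congruence of rank $e$} on $X$ is a variety $B$ together with a rank $e$ subbundle $E\subset V\times B$ with totally isotropic fibres, such that the natural morphism $p:\PP(E)\to X$ is birational.
\end{defn}

Since $X$ is geometrically integral, the base $B$ is geometrically integral of dimension $m-e+1$. Our examples come from composition algebras, whose use for constructing birational maps of quadrics is well established \cite{AO95}, \cite{Ro05}, \cite{To09}.

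\begin{lem}\label{Hopf}
Let $\rho$ be a Pfister form of dimension $e=2,4$ or $8$, and let $q=\rho\otimes\qf{b_1,\cdots,b_r}$ with $r\geq2$. Then $X(q)$ has a congruence of rank $e$ whose base is the affine quadric
$$B:\quad b_1+b_2\rho(y_2)+\cdots+b_r\rho(y_r)=0.$$
\end{lem}

\begin{proof}
Let $C$ be a composition algebra with norm form $\rho$, so that $V=C^r$ and $B\subset C^{r-1}$. For $y\in B$ put
$$E_y=\{(x,y_2x,\cdots,y_rx) \mid x\in C\}.$$
These subspaces form a subbundle of rank $e$, and they are totally isotropic because $\rho$ is multiplicative. As $C$ is alternative, we have $(yx)x^{-1}=y=(yx^{-1})x$ whenever $\rho(x)\neq0$. So a point $[x_1,\cdots,x_r]\in X$ with $\rho(x_1)\neq 0$ lies in $\PP(E_y)$ exactly when $y_i=x_ix_1^{-1}$ for all $i\geq 2$. This formula inverts $p$ over the open set $\rho(x_1)\neq0$.
\end{proof}

\begin{blank} \textbf{General position.} The connected group $\SO(q)$ acts transitively on $X$ over $\bar k$. It is a rational variety by the Cayley transform, so its $k$-points are dense. We will use it to move a given variety away from the locus where $p$ is not an isomorphism.
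\end{blank}

\begin{lem}\label{Moving}
Let $(B,E)$ be a congruence on $X$, and let $s:Y\to X$ be a morphism from a geometrically integral variety. For $h\in\SO(q)(\bar k)$ consider the fibre product
$$T_h=\{(z,y)\in\PP(E)\times Y \mid p(z)=h\,s(y)\}.$$
For all $h$ in a non-empty open subset of $\SO(q)_{\bar k}$, the scheme $T_h$ is irreducible and $T_h\to Y_{\bar k}$ is an isomorphism over a dense open subset.
\end{lem}

\begin{proof}
We work over $\bar k$. Choose a dense open $U\subset X$ such that $p^{-1}(U)\to U$ is an isomorphism. The complement $Z$ of $p^{-1}(U)$ in $\PP(E)$ has dimension less than $m$. For general $h$ the open set $Y_h=(hs)^{-1}(U)$ is non-empty, by transitivity. Its preimage $T_h^0$ in $T_h$ maps isomorphically onto it.

The complement of $T_h^0$ is the fibre product of $Z$ and $Y$ over $X$. For general $h$ it has dimension at most $\dim Z+\dim Y-m<\dim Y$, by the dimension statement in Kleiman's theorem \cite[Thm.\ 2]{Kl74}, which holds in every characteristic. On the other hand, the diagonal of the smooth variety $X$ is locally defined by $m$ equations. So every irreducible component of $T_h$ has dimension at least $\dim Y$, and therefore meets $T_h^0$. Thus the irreducible open set $T_h^0$ is dense in $T_h$.
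\end{proof}

\begin{prop}\label{Sections}
Let $(B,E)$ be a congruence of rank $e$ on $X(q)$, and let $q_0$ be a subform of $q$ of codimension $c<e$ and dimension at least 3. Then $X(q_0)$ is birational to $B\times\PP^{e-1-c}$.
\end{prop}

\begin{proof}
Let $V_0\subset V$ be the space of $q_0$. Apply Lemma \ref{Moving} to the inclusion of $Y=X\cap\PP(V_0)$, with a general $h\in\SO(q)(k)$. Then $T_h$ is defined over $k$, it is irreducible, and a dense open subscheme of it is isomorphic to an open subset of $X(q_0)$. The scheme-theoretic fibre of $T_h\to B$ over $b$ is $\PP(E_b\cap hV_0)$, which is non-empty because $c<e$. So $T_h\to B$ is surjective and its generic fibre is a projective space over $k(B)$. The dimension of that space is $(m-c)-(m-e+1)=e-1-c$.
\end{proof}

\begin{cor}\label{Neighbours}
Let $\tau$ be either a 4-fold Pfister form, or a 10-dimensional form divisible by a binary form. Then all 9-dimensional subforms of $\tau$ define birational quadrics.
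\end{cor}

\begin{proof}
Use Lemma \ref{Hopf} and Prop.\ \ref{Sections}, with $(e,c)=(8,7)$ in the first case and $(e,c)=(2,1)$ in the second.
\end{proof}

\begin{remark}
Birational equivalences between neighbours of multiples of Pfister forms are due to Ahmad and Ohm, Roussey, and Totaro. We claim no novelty for Cor.\ \ref{Neighbours}.
\end{remark}

\section{Weil restrictions}\label{WeilSect}

We will now consider congruences of maximal totally isotropic subspaces which are only defined over a quadratic extension.

Let $\dim q=2e$. Over $\bar k$ the variety of totally isotropic subspaces of dimension $e$ has two connected components, which we call \textit{families}. Each is preserved by $\SO(q)$. Two subspaces $\Lambda$ and $\Lambda'$ are in the same family if and only if $\dim(\Lambda\cap\Lambda')\equiv e \pmod 2$. An automorphism of $\bar k$ over $k$ exchanges the families if and only if it moves the square root of the discriminant $(-1)^e\det q$. These facts can be found in \cite{EKM08}. In particular, when $e$ is even, two subspaces from opposite families always have non-zero intersection.

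\begin{thm}\label{Weil}
Let $q$ be a form over $k$ of dimension $2e$, with $e\geq 2$ even, whose determinant $d$ is not a square. Let $K=k(\sqrt d)$, and suppose that $X(q_K)$ has a congruence $(B,E)$ of rank $e$ over $K$. Then $X(q)$ is birational over $k$ to $R_{K/k}B$.
\end{thm}

\begin{proof}
Put $X=X(q)$, so that $\dim X=2e-2$ and $\dim B=e-1$. Let $f:X_K\dasharrow B$ be the composite of $p^{-1}$ with the projection of $\PP(E)$. Let $\iota$ be the non-trivial automorphism of $K/k$. Conjugation by $\iota$ gives a second congruence $(B^\iota,E^\iota)$ on $X_K$, with maps $p^\iota$ and $f^\iota$.

\textit{Step 1: The two congruences lie in opposite families.} Since $B$ is geometrically irreducible, all geometric fibres of $E$ belong to one family. An extension of $\iota$ to $\bar k$ carries them to the fibres of $E^\iota$, and it moves $\sqrt d$. So the fibres of $E^\iota$ belong to the other family. As $e$ is even, we get
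\begin{equation}\label{Meet}
E_b\cap hE^\iota_{b'}\neq0 \quad\text{for all } b\in B(\bar k),\ b'\in B^\iota(\bar k),\ h\in\SO(q)(\bar k).
\end{equation}

\textit{Step 2: A product decomposition over $\bar k$.} We claim that for $h$ in a non-empty open subset $\Omega\subset\SO(q)_{\bar k}$, the map
$$\Phi_h=(f,\ f^\iota\circ h^{-1}):X_{\bar k}\dasharrow (B\times_K B^\iota)_{\bar k}$$
is birational. Let $\Omega$ be the open set given by Lemma \ref{Moving} for $Y=\PP(E^\iota)$ and $s=p^\iota$. For $h\in\Omega$ the scheme $T_h$ is irreducible. Since $p^\iota$ is birational, the map $T_h\to X$ given by $(z,y)\mapsto p(z)=hp^\iota(y)$ identifies dense open subschemes of $T_h$ and $X$. Under this identification $\Phi_h$ is the projection $T_h\to B\times B^\iota$.

The scheme-theoretic fibre of this projection over $(b,b')$ is the linear space $\PP(E_b\cap hE^\iota_{b'})$. By (\ref{Meet}) the projection is surjective. Its source and target are both irreducible of dimension $2e-2$. So the generic fibre is a projective space of dimension zero, which is to say one reduced rational point. This proves the claim.

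\textit{Step 3: Descent.} The group $R_{K/k}\SO(q_K)$ is a rational $k$-variety, so its $k$-points are dense. In other words, the pairs $(g,g^\iota)$ with $g\in\SO(q)(K)$ are dense in $(\SO(q)\times\SO(q))_{\bar k}$. We may therefore choose $g\in\SO(q)(K)$ such that $h=g^{-1}g^\iota$ lies in $\Omega$.

The $K$-rational map $f\circ g^{-1}$ is defined on a dense open subset of $X_K$. After intersecting this subset with its conjugate, we may assume that it is defined over $k$. By the universal property of the Weil restriction, $f\circ g^{-1}$ corresponds to a $k$-rational map
$$F:X\dasharrow R_{K/k}B.$$
Over $K$ the target becomes $B\times_K B^\iota$, and
$$F_K=(f\circ g^{-1},\ f^\iota\circ(g^\iota)^{-1})=\Phi_h\circ g^{-1}.$$
By Step 2 the map $F$ is birational over $\bar k$, and hence over $k$.
\end{proof}

\begin{cor}\label{PfisterWeil}
Let $n=2,3$ or $4$, let $d\in k^*$ be a non-square, and let $\pi=\rho\otimes\pf{a}$ be an $n$-fold Pfister form over $K=k(\sqrt d)$, with $\rho$ an $(n-1)$-fold Pfister form. If $q$ is a form over $k$ of determinant $d$ such that $q_K$ is similar to $\pi$, then $X(q)$ is birational to $R_{K/k}X(\rho\perp\qf{-a})$. In particular, all such forms $q$ define birational quadrics.
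\end{cor}

\begin{proof}
We have $\pi=\rho\otimes\qf{1,-a}$, and $e=\dim\rho$ is 2, 4 or 8. By Lemma \ref{Hopf}, the quadric $X(q_K)\cong X(\pi)$ has a congruence of rank $e$ with base $1-a\rho(y)=0$. This base is open in the quadric of $\qf{1}\perp -a\rho$, a form similar to $\rho\perp\qf{-a}$. Weil restriction preserves open immersions, so the result follows from Thm.\ \ref{Weil}.
\end{proof}

\begin{blank} \textbf{Dimensions 8 and 16.} To deduce a case of the Zariski problem, we need to know that the hypotheses of Cor.\ \ref{PfisterWeil} are stable birational invariants. We will use the fact that stably birational anisotropic quadrics have the same value of $\dim q-i_1(q)$ \cite{KM03}.
\end{blank}

\begin{thm}\label{EightSixteen}
Let $q_1$ be a form of dimension $2^n$, with $n=3$ or $4$, whose determinant $d$ is not a square. Suppose that $q_1$ is similar to a Pfister form $\pi$ over $K=k(\sqrt d)$. If $\dim q_2=2^n$ and $X(q_2)$ is stably birational to $X(q_1)$, then $X(q_2)$ is birational to $X(q_1)$.
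\end{thm}

\begin{proof}
If one of the forms is isotropic then so is the other, and both quadrics are rational. So assume they are anisotropic. Recall that an anisotropic form which becomes hyperbolic on adjoining $\sqrt d$ is divisible by $\pf{d}$. If this were so for $q_1$, its determinant would be the square $d^{2^{n-1}}$. Hence $\pi$ is anisotropic. It becomes isotropic, and so hyperbolic, over $K(q_2)$. By the Cassels--Pfister subform theorem, $(q_2)_K$ is similar to $\pi$.

It remains to compute $\det q_2$. Let $q$ be either of the two forms, and let $L=k(q)$. The field $k$ is algebraically closed in $L$, so $d$ is not a square in $L$. Over $L(\sqrt d)$ the form $q$ is isotropic and similar to a Pfister form, so it is hyperbolic. The anisotropic part of $q_L$ is therefore $\pf{d}\otimes\gamma$, for some form $\gamma$ of dimension $2^{n-1}-i_1(q)$. Comparing discriminants shows that $\det q=d^{\,i_1(q)}$ modulo squares in $L$, and hence modulo squares in $k$. Since $i_1(q_1)=i_1(q_2)$, we get $\det q_2=\det q_1=d$. Now apply Cor.\ \ref{PfisterWeil}.
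\end{proof}

\begin{remark}
An 8-dimensional form with trivial discriminant and trivial Clifford invariant is similar to a Pfister form. So for $n=3$ the theorem covers exactly the forms whose even Clifford algebra is a matrix algebra over a quadratic field extension.
\end{remark}

\begin{blank} \textbf{Linear projections.} Let $\pi$ be a Pfister form and $\sigma$ any form of dimension at least 2. Project the quadric of $\pi'\perp\sigma$ to the projective space of $\sigma$. The generic fibre is birational to the quadric of $\pi'\perp\qf{d}$, where $d$ is the generic value of $\sigma$. We will apply Cor.\ \ref{PfisterWeil} to this fibre.
\end{blank}

\begin{thm}\label{Exchange}
Let $\pi_1$ and $\pi_2$ be $n$-fold Pfister forms over $k$, with $n=2,3$ or $4$, and let $\sigma$ be a form of dimension $s\geq2$. Suppose that $\pi_1$ and $\pi_2$ become isometric over $k(\qf{1}\perp-\sigma)$. Then $X(\pi_1'\perp\sigma)$ and $X(\pi_2'\perp\sigma)$ are birational.
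\end{thm}

\begin{proof}
Put $L=k(y_2,\cdots,y_s)$ and $d=\sigma(1,y_2,\cdots,y_s)\in L^*$. The equation $w^2=d$ defines an affine chart of the quadric of $\qf{1}\perp-\sigma$, which is integral because $s\geq2$. So $d$ is not a square in $L$, and
$$L(\sqrt d)=k(\qf{1}\perp-\sigma).$$
Likewise the equation $\pi_i'(z)+d=0$ defines an affine chart both of $X(\pi_i'\perp\sigma)$ over $k$ and of $X(\pi_i'\perp\qf{d})$ over $L$. Therefore
$$k(\pi_i'\perp\sigma)\cong L(\pi_i'\perp\qf{d})\quad\text{for } i=1,2.$$
The two forms $\pi_i'\perp\qf{d}$ over $L$ have determinant $d$, since $n\geq 2$. Over $L(\sqrt d)$ they become $\pi_1$ and $\pi_2$, which are isometric there by hypothesis. By Cor.\ \ref{PfisterWeil} their function fields are isomorphic over $L$, and so also over $k$.
\end{proof}

\begin{cor}\label{AllDimensions}
Let $\rho$ be a Pfister form of dimension 2, 4 or 8, let $\gamma$ be any non-zero form, and let $\dim\sigma\geq2$. Suppose that $c\in k^*$ is a similarity factor of $\rho$ over $k(\qf{1}\perp-\sigma)$. Then the forms
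$$\rho'\perp\sigma\perp(\rho\otimes\gamma)\quad\text{and}\quad\rho'\perp\sigma\perp c(\rho\otimes\gamma)$$
define birational quadrics.
\end{cor}

\begin{proof}
Write $\gamma=\qf{b_1,\cdots,b_r}$, and substitute $x_i=y_ix_1$ for $i\geq2$ as in Lemma \ref{Hopf}. This birational change of variables turns $\sum b_i\rho(x_i)$ into $t\rho(x_1)$, where $t=b_1+\sum_{i\geq2}b_i\rho(y_i)$ lies in the rational function field $M$ generated by the coordinates of the $y_i$. So the two function fields are $M(\pi_1'\perp\sigma)$ and $M(\pi_2'\perp\sigma)$, with $\pi_1=\rho\otimes\qf{1,t}$ and $\pi_2=\rho\otimes\qf{1,ct}$. Now apply Thm.\ \ref{Exchange} over $M$.
\end{proof}

\section{Nine-dimensional forms}\label{NineSect}

Izhboldin's classification distinguishes the forms containing a 7-dimensional Pfister neighbour, the forms containing an 8-dimensional multiple of a binary form, and all the others. We state the necessary conditions that it gives, together with the classical case of Pfister neighbours.

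\begin{thm}(Izhboldin \cite{Iz04}, Karpenko \cite{Ka04})\label{Classification}
Let $q_1$ and $q_2$ be anisotropic 9-dimensional forms whose quadrics are stably birational. Then at least one of the following holds.
\begin{enumerate}
\item[(1)] The forms $q_1$ and $q_2$ are similar.
\item[(2)] Both are similar to subforms of the same 4-fold Pfister form.
\item[(3)] Each $q_i$ is contained in a 10-dimensional form $\tau_i$ divisible by a binary form, and some 9-dimensional subform of $\tau_1$ is similar to a subform of $\tau_2$.
\item[(4)] There are $u,v\in k^*$ and 3-fold Pfister forms $\pi_1,\pi_2$ such that $q_i$ is similar to $\pi_i'\perp\qf{u,v}$ for $i=1,2$, and $\pi_1-\pi_2$ is divisible by $\pf{u,v}$ in $W(k)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Thm.\ \ref{Main}]
If either form is isotropic then both quadrics are rational. Otherwise we go through the cases of Thm.\ \ref{Classification}.

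\textit{Cases (1) and (2).} In the first case the quadrics are isomorphic. In the second they are birational by Cor.\ \ref{Neighbours}.

\textit{Case (3).} Let $q_0$ be a 9-dimensional subform of $\tau_1$ which is similar to a subform of $\tau_2$. Applying Cor.\ \ref{Neighbours} to $\tau_1$ and to $\tau_2$ shows that both $X(q_1)$ and $X(q_2)$ are birational to $X(q_0)$.

\textit{Case (4).} Put $\sigma=\qf{u,v}$. Then $\qf{1}\perp-\sigma=\qf{1,-u,-v}$ is a subform of $\pf{u,v}$, so $\pf{u,v}$ is hyperbolic over $k(\qf{1}\perp-\sigma)$. Over that field $\pi_1$ and $\pi_2$ have the same Witt class and the same dimension, so they are isometric. By Thm.\ \ref{Exchange} with $n=3$, the quadrics $X(q_1)$ and $X(q_2)$ are birational.
\end{proof}

\begin{remark}
In case (4) the proof exhibits a common model of the two 7-dimensional quadrics. Let $D$ be the conic $w^2=u+vy^2$, viewed as a double cover of the $y$-line, and write $\pi_1=\pf{a_1,a_2,a_3}$. Both quadrics are birational to a fibration over $\PP^1$ with generic fibre
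$$R_{k(D)/k(y)}\,X\big((\pf{a_1,a_2}\perp\qf{-a_3})_{k(D)}\big).$$
\end{remark}

\begin{ex}\label{Example}
Case (4) does not reduce to the other three. Non-similar pairs are discussed in \cite{Ka04}, and we give one for the reader's convenience.

Let $A=(a,b)\otimes(u,v)$ be a biquaternion division algebra over a field $k_0$, and put $\rho=\pf{a,b}$ and $\beta=\pf{u,v}$. The Albert form $\alpha=\rho'\perp-\beta'$ is anisotropic. Let $k_1$ be the function field of the affine space underlying $A$, and let $c\in k_1$ be the reduced norm of the generic element. Reduced norms are similarity factors of $\alpha$ \cite[\S 16]{KMRT98}, so $\rho\otimes\pf{c}\cong\beta\otimes\pf{c}$. The divisor $c=0$ is stably birational to the Severi--Brauer variety of $A$, whose function field does not split $(a,b)$, by Amitsur's theorem. Taking the residue along this divisor shows that $c\rho\not\cong\rho$ over $k_1$.

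Over $k=k_1((x))$ let $\pi_1=\rho\otimes\pf{x}$ and $\pi_2=\rho\otimes\pf{cx}$. Then $\pi_1-\pi_2=-x\beta\otimes\pf{c}$ in $W(k)$. So the forms $q_i=\pi_i'\perp\qf{u,v}$ are as in case (4), and their quadrics are birational. The forms $\pi_i'\perp-\beta'$ are anisotropic by Springer's theorem on complete fields, and hence so are their subforms $q_i$.

The $q_i$ have odd dimension and equal determinants. If they were similar they would be isometric, and their second residue forms would give $c\rho\cong\rho$. This excludes (1). Their even Clifford algebras are Brauer equivalent to $(u,v)$, whereas that of a 9-dimensional Pfister neighbour is split. This excludes (2). Finally, suppose $q_i$ lies in a 10-dimensional multiple of $\pf{z}$. Then it has Witt index 4 over $k(\sqrt z)$. This field splits $(u,v)$, and by the relation $q_i=\pi_i-\qf{1,-u,-v}$ in the Witt ring it also splits $\pi_i$. So $\pi_i'$ and $\beta'$ both represent $-z$, contradicting the anisotropy of $\pi_i'\perp-\beta'$. This excludes (3).
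\end{ex}

\end{document}
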